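# On the $k_\perp$ dependent gluon and sea quark densities at small $x$ to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The universal function $\mathcal G(x,k^2,\mu)$, which converts the collinear gluon density into the $k_\perp$ dependent one, is obtained to all orders of the leading small $x$ resummation, in both the $Q_0$ and the $\overline{\rm MS}$ scheme. It is given as a single integral and as a Bessel series with explicit coefficients and a remainder bound. Its behaviour and sign changes for $k^2\to0$ and $x\to0$ are derived. To extend the result to sea quarks, the $\overline{\rm MS}$ factorization of the Catani–Hautmann quark Green function is solved to all orders in $\alpha_s$ and $\epsilon$. This proves a closed form for the anomalous dimension $\gamma_{qg}$, for which closed forms had so far rested on the extrapolation of computed coefficients.

## 1. Introduction

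At small $x$ the terms $(\alpha_s\ln 1/x)^n$ are summed by the BFKL equation [2] and enter cross sections through $k_\perp$ factorization [3, 4]. The $k_\perp$ dependent gluon density is then a convolution of the collinear density with a universal function $\mathcal G$. Blümlein [1] expanded $\mathcal G$ in Bessel functions, with coefficients calculated through order $\bar\alpha_s^{20}$, and tested the truncation numerically. Related series were used in [5]. The first term, the double logarithmic approximation (DLA), is the form used in recent matched calculations [6]. Mueller [7] wrote the leading twist part of the BFKL amplitude as a contour integral around $\gamma=0$. We use the same device.

The quark sector was not treated in [1]. In the $\overline{\rm MS}$ scheme it requires the anomalous dimension $\gamma_{qg}$. Catani and Hautmann [4] calculated six of its coefficients, and its rational part to all orders. Ciafaloni and Colferai [8] reduced it to a series of quadratures, which could not be summed [9]. Recently Bonvini, Frixione and Stagnitto [10] gave all-order representations of the gluon anomalous dimension, and closed forms for $\gamma_{qg}$ and for the $O(\epsilon^0)$ part of the finite quark Green function. They found these closed forms by extrapolating patterns in computed coefficients, and note that they are conjectures in the mathematical sense.

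In this paper the truncated series of [1] is replaced by an exact solution, which includes the $\overline{\rm MS}$ normalization and fixes the asymptotic behaviour of $\mathcal G$. We then solve the quark factorization problem exactly. The solution holds for any off-shell kernel and to all orders in $\epsilon$, and yields the quark counterpart of $\mathcal G$ in $x$ space. Throughout we work at leading twist and fixed coupling, keeping the leading tower of logarithms in each channel.

## 2. The $k_\perp$ dependent gluon distribution in two schemes

We use moments $\tilde f(N)=\int_0^1dx\,x^Nf(x)$ and the variables

$$\bar\alpha_s=\frac{N_c\alpha_s}{\pi},\qquad a=\frac{\bar\alpha_s}{N},\qquad Y=\bar\alpha_s\ln\frac1x,\qquad L=\ln\frac{k^2}{\mu^2}.$$

The distribution is [3, 4]

$$\Phi=\mathcal G\otimes g,\qquad k^2\tilde{\mathcal G}=\gamma_c\,R(\gamma_c)\,e^{\gamma_cL}. \tag{1}$$

Here $\gamma_c=a+O(a^4)$ solves $a\chi(\gamma_c)=1$, with

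$$\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)=\frac1\gamma+\sigma(\gamma),\qquad \sigma(\gamma)=2\sum_{k\ge1}\zeta_{2k+1}\gamma^{2k}. \tag{2}$$

The case $R=1$, the $Q_0$ scheme, is the one studied in [1]. If $g$ is the $\overline{\rm MS}$ density, then [4]

$$R=\frac{E(\gamma)}{\sqrt{-\gamma^2\chi'}},\qquad E=\left[\gamma\chi\,\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}\right]^{1/2}\exp\left\{\gamma\psi(1)+\int_0^\gamma dt\,\frac{\psi'(1)-\psi'(1-t)}{\chi(t)}\right\}, \tag{3}$$

so that $R=1+\frac83\zeta_3\gamma^3+\dots$. In both schemes we write

$$k^2\mathcal G(x,k^2,\mu)=\frac{\bar\alpha_s}{x}\,F(Y,L). \tag{4}$$

We also set $\omega=\chi(\frac12)=4\ln2$ and $c=\chi''(\frac12)=28\zeta_3$.

The coefficients of $\sigma$ are positive, which gives control of the whole disc $|\gamma|\le\frac12$. There $|\gamma\sigma|\le2\ln2-1<1$. Hence $\chi$ has no zero, and $E$ is holomorphic in a neighbourhood of the disc.

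Next, $-\gamma^2\chi'=1-\gamma^2\sigma'$. The series $\gamma^2\sigma'=4\zeta_3\gamma^3+8\zeta_5\gamma^5+\dots$ equals 1 at $\gamma=\frac12$, since $\chi(\gamma)=\chi(1-\gamma)$. Its modulus on the disc is therefore at most 1. It can equal 1 only if $|\gamma|=\frac12$ and $\gamma^3,\gamma^5>0$, that is, at $\gamma=\frac12$. Consequently

$$W(\gamma)=-\gamma^2\chi'(\gamma)R(\gamma)=1+O(\gamma^3) \tag{5}$$

is holomorphic inside the disc and continuous on its boundary, in both schemes. We denote the maximum of $|W|$ on the disc by $M$. In the $Q_0$ scheme $M\le2$.

Finally, for $\gamma=\varrho e^{i\theta}$ with $0<\varrho<1$ and real $\lambda$, the bound ${\rm Re}\,\sigma(\gamma)\le\sigma(\varrho)$ gives

$${\rm Re}\,[\chi(\gamma)-\lambda\gamma]\le\chi(\varrho)-\lambda\varrho-(\varrho^{-1}-\lambda\varrho)(1-\cos\theta). \tag{6}$$

## 3. An all-order solution for $\mathcal G(x,k^2,\mu)$

Let $\phi$ be holomorphic at $\gamma=0$, and expand $\phi(\gamma_c)=\phi(0)+\sum_{l\ge1}c_la^l$. Substituting $a=1/\chi(\gamma)$ in Cauchy's formula gives the Lagrange formula

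$$c_l=\oint\frac{d\gamma}{2\pi i}\,(-\chi')\,\chi^{l-1}\phi , \tag{7}$$

where the contour is a small circle around the origin.

The power $a^l$ is the moment of $(\bar\alpha_s/x)Y^{l-1}/(l-1)!$. The $c_l$ grow at most geometrically, so the series may be inverted term by term. Thus $\phi(\gamma_c)$ is the moment of $\phi(0)\delta(1-x)+(\bar\alpha_s/x)T_\phi$, with

$$T_\phi(Y)=\oint\frac{d\gamma}{2\pi i}\,(-\chi')\,\phi\,e^{Y\chi}=\frac1Y\oint\frac{d\gamma}{2\pi i}\,\phi'\,e^{Y\chi}. \tag{8}$$

For $\phi=\gamma Re^{\gamma L}$ we obtain

$$F(Y,L)=\frac1\pi\int_0^\pi d\theta\;{\rm Re}\left[W(\gamma)\,e^{\gamma L+Y\chi(\gamma)}\right]_{\gamma=\varrho e^{i\theta}},\qquad 0<\varrho\le\tfrac12 . \tag{9}$$

This holds for all $x$ and $k^2$ in both schemes. The multivalued function $\gamma_c$ no longer appears, and no branch has to be selected.

Now expand $We^{Y\sigma}=\sum_m w_m(Y)\gamma^m$ and integrate each term against $e^{\gamma L+Y/\gamma}$. The result is

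$$F=\sum_{m\ge0}w_m(Y)\,B_m(Y,L),\qquad B_m=\sum_{n\ge0}\frac{Y^{n+m}L^n}{n!\,(n+m)!}. \tag{10}$$

In terms of Bessel functions,

$$B_m=\left(\frac YL\right)^{m/2}I_m(2\sqrt{YL})\quad(L>0),\qquad B_m=\left(\frac Y{|L|}\right)^{m/2}J_m(2\sqrt{Y|L|})\quad(L<0). \tag{11}$$

In the $Q_0$ scheme $We^{Y\sigma}=(1-Y^{-1}\gamma^2\partial_\gamma)e^{Y\sigma}$. Since $\sigma$ is even,

$$w_{2k}=\sum_{m_1+2m_2+\dots=k}\ \prod_{i\ge1}\frac{(2\zeta_{2i+1}Y)^{m_i}}{m_i!},\qquad w_{2k+1}=-\frac{2k}{Y}\,w_{2k}. \tag{12}$$

The series begins $F=B_0+2\zeta_3YB_2-4\zeta_3B_3+\dots$, and $B_0$ is the DLA. The $\overline{\rm MS}$ coefficients follow on multiplying $\sum_m w_m\gamma^m$ by the Taylor series of $R$.

The coefficients $d_\nu(L)$ of [1] belong to a different ordering, $F=\sum_\nu d_\nu(L)B_{\nu-1}$, with $\sum_\nu d_\nu a^\nu=\gamma_ce^{(\gamma_c-a)L}$. Eq. (7) gives them for every $\nu$:

$$d_\nu(L)=\mathop{\rm Res}_{\gamma=0}\left[-\gamma\,\chi'\chi^{\nu-1}e^{(\gamma-1/\chi)L}\right]. \tag{13}$$

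The ordering (10) has the advantage that its coefficients do not grow with $|L|$. Cauchy's inequality on $|\gamma|=\frac12$ yields

$$|w_m(Y)|\le 2^mM\,e^{(\omega-2)Y}. \tag{14}$$

Put $L_+=\max(L,0)$. Then $|B_m|\le I_0(2\sqrt{YL_+})\,Y^m/m!$. For $L\ge0$ this follows from $(n+m)!\ge n!\,m!$, and for $L<0$ from $|J_m(z)|\le(z/2)^m/m!$. Summing the tail gives

$$\Big|F-\sum_{m<n}w_mB_m\Big|\le M\,e^{\omega Y}I_0(2\sqrt{YL_+})\,\frac{(2Y)^n}{n!}. \tag{15}$$

In particular the convergence is uniform over the entire range $0<k^2\le\mu^2$.

## 4. Asymptotic results

*The limit $k^2\to0$.* In both schemes $w_0=1$ and $w_1=0$. Let $L<0$ and $s=2\sqrt{Y/|L|}<1$. Then (14) and $|J_m|\le1$ imply

$$\left|F-J_0(2\sqrt{Y|L|})\right|\le M\,e^{(\omega-2)Y}\frac{s^2}{1-s}. \tag{16}$$

At fixed $x$ the right side is $O(1/|L|)$. The complete function $F$ therefore changes sign infinitely often, with the envelope $(\pi^2Y|L|)^{-1/4}$.

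The oscillation survives the convolution with $g$. Let $G(y)$ denote $xg(x,\mu)$ as a function of $y=\bar\alpha_s\ln(1/x)$. Assume that $G$ is smooth and has a zero of integer order $n\ge0$ at $y=0$, as for $xg\propto x^{-\beta}(1-x)^n$.

Define $F_p$ by (9) with $W$ replaced by $W\chi^{-p}$. Then $\partial_YF_p=F_{p-1}$ and $F_p(0,L)=0$ for $p\ge1$. Since $W\chi^{-p}=\gamma^p(1+\dots)$, the estimate leading to (16) gives $F_p=B_p+O(|L|^{-(p+1)/2})$, uniformly for bounded $Y$. Integrating $xk^2\Phi=\int_0^Ydy\,F(y,L)\,G(Y-y)$ by parts $n+2$ times, we find

$$xk^2\Phi=G^{(n)}(0)\left(\frac Y{|L|}\right)^{(n+1)/2}J_{n+1}(2\sqrt{Y|L|})+O\!\left(|L|^{-(n+2)/2}\right). \tag{17}$$

The envelope of the first term exceeds the error by a factor of order $|L|^{1/4}$. For such inputs, the monotonic behaviour reported in the numerical study of [1] cannot persist down to $k^2=0$.

*The limit $x\to0$ in the $Q_0$ scheme.* By (8),

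$$YF=K+L\,\partial_LK,\qquad K=\oint\frac{d\gamma}{2\pi i}\,e^{\gamma L+Y\chi},$$

and any radius below 1 may be used. The function $K=Y+\dots$ is a power series in $Y$ and $L$ with non-negative coefficients. Hence $F>0$ for $L\ge0$.

For $\lambda=-L/Y\in[0,2]$ define $\gamma_*\in(0,1)$ by $\chi'(\gamma_*)=\lambda$. Since $\chi''\ge c$ on $(0,1)$, we have $\frac12\le\gamma_*\le\frac12+2/c<0.56$. It follows that $\gamma_*^{-1}-\lambda\gamma_*>0.6$. By (6), the saddle at $\theta=0$ dominates the circle $\varrho=\gamma_*$, uniformly in $\lambda$. Laplace's method gives, for $p=0,1,2$,

$$\partial_L^pK=\frac{e^{\gamma_*L+Y\chi(\gamma_*)}}{\sqrt{2\pi Y\chi''(\gamma_*)}}\left[\gamma_*^p+O(1/Y)\right].$$

Uniformly for $-2Y\le L\le0$ we thus have

$$F=\frac{e^{\gamma_*L+Y\chi(\gamma_*)}}{Y\sqrt{2\pi Y\chi''(\gamma_*)}}\left[1+\gamma_*L+O\!\left(\frac{1+|L|}{Y}\right)\right]. \tag{18}$$

For large $Y$ consider $u=YF/K=1+L\,\partial_L\ln K$. It is negative for $-2Y\le L\le-3$. On $[-3,0]$ it obeys $u=1+L/2+O(1/Y)$ and $\partial_Lu=\frac12+O(1/Y)$. Therefore $\mathcal G$ has exactly one zero in the range $k^2\ge\mu^2x^{2\bar\alpha_s}$, located at

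$$k^2=e^{-2}\mu^2\,[1+O(1/Y)]. \tag{19}$$

In the same range the DLA has about $2\sqrt2\,Y/\pi$ zeros, the first of which tends to $k^2=\mu^2$. The higher terms in (10) remove all of them but one.

*The limit $x\to0$ in the $\overline{\rm MS}$ scheme.* Take $\varrho=\frac12$ and keep $\xi=L/\sqrt{cY}$ bounded. By (6), the integral (9) is again dominated by the neighbourhood of $\theta=0$. There

$$W/\gamma=E(\tfrac12)\sqrt{c(\tfrac12-\gamma)}\,\big[1+O(\tfrac12-\gamma)\big].$$

We substitute $\frac12-\gamma=t/\sqrt{cY}$ and use the representation of the parabolic cylinder function [11],

$$\int_{-i\infty}^{i\infty}\frac{dt}{2\pi i}\,t^{\nu}e^{-\xi t+t^2/2}=\frac{e^{-\xi^2/4}D_\nu(\xi)}{\sqrt{2\pi}} .$$

This gives

$$F=E(\tfrac12)\sqrt{\frac c{2\pi}}\;\frac{e^{\omega Y+L/2}}{(cY)^{3/4}}\left[e^{-\xi^2/4}D_{1/2}(\xi)+O(Y^{-1/2})\right]. \tag{20}$$

The function $D_{1/2}$ is positive at $\xi=0$ and negative for large negative $\xi$. At any fixed $k^2$ the $\overline{\rm MS}$ function is thus positive for small enough $x$, and its sign change recedes to $-L\propto\sqrt Y$. For fixed $k^2<e^{-2}\mu^2$ the two schemes give opposite signs as $x\to0$.

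## 5. The sea quark distribution

The splitting $g\to q\bar q$ has its own collinear singularity, so we now work in $4+2\epsilon$ dimensions. We first set $\mu^2$ equal to the cutoff $Q^2$. The bare gluon density, integrated up to $k^2=Q^2$, is [4], [8, eqs. (2.2)–(2.5)]

$$g^{(0)}=\sum_{n\ge0}u_na^n,\qquad u_0=1,\qquad (n+1)\epsilon\,u_{n+1}=X(n\epsilon,\epsilon)\,u_n . \tag{21}$$

Here $X$ is $\gamma$ times the characteristic function of the BFKL kernel,

$$X(\gamma,\epsilon)=\frac{e^{\epsilon\psi(1)}\Gamma(1+\epsilon)}{\epsilon}\left[\frac{(\gamma+\epsilon)\Gamma(1+\gamma)\Gamma(1-\gamma)}{\Gamma(1+\gamma+\epsilon)\Gamma(1-\gamma+\epsilon)}-\frac{\gamma\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)}{\Gamma(1+2\epsilon)}\right]. \tag{22}$$

It is holomorphic at the origin, and $X(\gamma,0)=\gamma\chi(\gamma)$. At another cutoff $k^2$ the $n$-th term of (21) is multiplied by $(k^2/Q^2)^{n\epsilon}$.

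The bare density of one quark flavour with virtuality below $Q^2$ is [4]

$$q^{(0)}=\frac{\alpha_s}{2\pi}\frac{e^{\epsilon\psi(1)}}{\Gamma(1+\epsilon)}\int dg^{(0)}(k^2)\int_0^1dz\int\frac{dp^2}{p^2}\left(\frac{p^2}{Q^2}\right)^{\epsilon}\Theta\!\left(Q^2-\frac{p^2}{1-z}-zk^2\right)\hat P ,$$

$$\hat P=T_R\left(\frac{p^2}{p^2+z(1-z)k^2}\right)^2\left[1-\frac{2z(1-z)}{1+\epsilon}+4z^2(1-z)^2\frac{k^2}{p^2}\right]. \tag{23}$$

With $p^2=(1-z)v(1-w)$ and $zk^2=vw$, the $v$ integral is elementary and the $w$ and $z$ integrals are Beta functions. One finds

$$q^{(0)}=\frac{\alpha_s}{2\pi}\sum_{n\ge0}u_na^n\,\frac{H(n\epsilon,\epsilon)}{(n+1)\epsilon}, \tag{24}$$

$$H(\gamma,\epsilon)=T_R\,e^{\epsilon\psi(1)}(4+\epsilon-3\gamma)\,\frac{\Gamma(1+\gamma)\Gamma(1-\gamma)\Gamma(2+\epsilon)}{\Gamma(1+\gamma+\epsilon)\Gamma(4-\gamma+\epsilon)} . \tag{25}$$

We treat all quantities as formal series in $a$ at fixed $N$, with Laurent series in $\epsilon$ as coefficients. A series is called *finite* if it contains no negative power of $\epsilon$. Put $D=\epsilon\,a\partial_a$ and $\alpha_s/2\pi=\tau a$, where $\tau=N/(2N_c)$. Minimal subtraction is the decomposition [4]

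$$g^{(0)}=R_\epsilon\,\Gamma_{gg},\qquad q^{(0)}=C\,\Gamma_{gg}+\Gamma_{qg},$$

$$\Gamma_{gg}=e^{S/\epsilon},\qquad S=\int_0^a\frac{da'}{a'}\,\gamma_c(a'),\qquad D\Gamma_{qg}=\gamma_{qg}\Gamma_{gg}. \tag{26}$$

Here $R_\epsilon$ and $C$ are finite, $\gamma_{qg}$ is independent of $\epsilon$, and $C$, $\gamma_{qg}$ and $\Gamma_{qg}$ vanish at $a=0$.

*The gluon factor.* For $P(\gamma,\epsilon)$ holomorphic at the origin, define $P(D,\epsilon)$ by its Taylor series, so that $P(D,\epsilon)a^n=P(n\epsilon,\epsilon)a^n$. For any finite $U$,

$$P(D,\epsilon)(\Gamma_{gg}U)=\Gamma_{gg}\,P(D+\gamma_c,\epsilon)U .$$

The operator $D+\gamma_c$ raises the total degree in $a$ and $\epsilon$. Hence $P(D+\gamma_c,\epsilon)U$ is well defined and finite, and at $\epsilon=0$ it equals $P(\gamma_c,0)U$.

Eq. (21) reads $Dg^{(0)}=aX(D,\epsilon)g^{(0)}$. For $\Lambda=Dg^{(0)}/g^{(0)}$ this becomes the first of the equations

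$$\Lambda=a\,X(D+\Lambda,\epsilon)\,1,\qquad R_\epsilon=\exp\int_0^a\frac{da'}{a'}\,\frac{\Lambda-\gamma_c}{\epsilon}. \tag{27}$$

It determines each coefficient of $\Lambda$ from the lower ones. By induction $\Lambda$ is finite, and $\Lambda=\gamma_c$ at $\epsilon=0$. The second equation then shows that $R_\epsilon$ is finite. Its value at $\epsilon=0$ is the function $R(\gamma_c)$ of (3) [4].

*Solution of the quark problem.* Let $H$ in (24) be any function holomorphic at the origin. Define

$$r(\epsilon)=\frac{H(-\epsilon,\epsilon)}{X(-\epsilon,\epsilon)}=\sum_{k\ge0}r_k(-\epsilon)^k,\qquad V(\gamma,\epsilon)=\frac{H(\gamma,\epsilon)-r(\epsilon)X(\gamma,\epsilon)}{\gamma+\epsilon},$$

$$f(S)=\sum_{k\ge0}\frac{r_kS^k}{k!},\qquad f_\epsilon(S)=\sum_{k\ge0}(-\epsilon)^kf^{(k)}(S). \tag{28}$$

Since $X(0,0)=1$, the function $r$ is holomorphic at the origin. So is $V$, because its numerator vanishes on $\gamma=-\epsilon$. We claim that the unique solution of (26) is

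$$\gamma_{qg}=\frac{\alpha_s}{2\pi}\,\frac{\gamma_c}{a}\,f(S), \tag{29}$$

$$C=\frac{\alpha_s}{2\pi}\left\{V(D+\gamma_c,\epsilon)R_\epsilon+\frac{r(\epsilon)R_\epsilon-f_\epsilon(S)}{a}\right\}. \tag{30}$$

To prove this, insert $H=rX+(\gamma+\epsilon)V$ in (24). In the term containing $X$, the recursion (21) converts $u_nX(n\epsilon,\epsilon)/[(n+1)\epsilon]$ into $u_{n+1}$. In the term containing $V$, the denominator cancels. Therefore

$$q^{(0)}/\tau=r(\epsilon)\,(g^{(0)}-1)+aV(D,\epsilon)g^{(0)}=\big[rR_\epsilon+aV(D+\gamma_c,\epsilon)R_\epsilon\big]\Gamma_{gg}-r(\epsilon). \tag{31}$$

The bracket is finite, so only the constant $-r(\epsilon)$ remains to be decomposed.

By (28), $f_\epsilon(0)=r(\epsilon)$ and $f_\epsilon+\epsilon f_\epsilon'=f$. Also $DS=\epsilon\gamma_c$. The series $Z=f_\epsilon(S)\Gamma_{gg}-r$ thus vanishes at $a=0$ and obeys

$$DZ=\gamma_cf(S)\,\Gamma_{gg}.$$

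Substituting $-r=Z-f_\epsilon(S)\Gamma_{gg}$ in (31) gives (26), with $\Gamma_{qg}=\tau Z$ and with (29) and (30).

For uniqueness, note that the difference of two solutions satisfies $(D+\gamma_c)\Delta C+\Delta\gamma_{qg}=0$. At the lowest order $a^n$ present, $n\ge1$, this reads $n\epsilon\,\Delta C_n+\Delta\gamma_n=0$. Setting $\epsilon=0$ gives $\Delta\gamma_n=0$, and then $\Delta C_n=0$. This completes the proof.

*Application to QCD.* On the line $\gamma=-\epsilon$ only the virtual term of (22) survives:

$$X(-\epsilon,\epsilon)=e^{\epsilon\psi(1)}\,\frac{\Gamma^2(1+\epsilon)\Gamma(1-\epsilon)}{\Gamma(1+2\epsilon)}.$$

The value $H(-\epsilon,\epsilon)$ from (25) agrees with the process independent residue identified in [8], see [9, eq. (38)]. Its transcendental factor is exactly $X(-\epsilon,\epsilon)$. The Gamma functions therefore cancel in the ratio:

$$r(\epsilon)=\frac{2T_R(1+\epsilon)}{(1+2\epsilon)(3+2\epsilon)}=\frac{T_R}{6}\left[\frac{3}{1+2\epsilon}+\frac1{1+\frac23\epsilon}\right]. \tag{32}$$

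It follows that

$$f_\epsilon(S)=\frac{T_R}{6}\left[\frac{3e^{2S}}{1+2\epsilon}+\frac{e^{2S/3}}{1+\frac23\epsilon}\right],$$

and $f$ is its value at $\epsilon=0$. Eq. (29) becomes

$$\gamma_{qg}=\frac{\alpha_sT_R}{12\pi}\,\gamma_c\,\chi(\gamma_c)\left(3e^{2S}+e^{2S/3}\right),\qquad S=-\int_0^{\gamma_c}dt\,\frac{t\,\chi'(t)}{\chi(t)}. \tag{33}$$

As a check, insert $\gamma_c=a+2\zeta_3a^4+2\zeta_5a^6+\dots$ and $S=a+\frac12\zeta_3a^4+\dots$:

$$\gamma_{qg}=\frac{\alpha_sT_R}{3\pi}\Big[1+\tfrac53a+\tfrac{14}9a^2+\left(\tfrac{82}{81}+2\zeta_3\right)a^3+\left(\tfrac{122}{243}+\tfrac{25}6\zeta_3\right)a^4+\left(\tfrac{146}{729}+\tfrac{14}3\zeta_3+2\zeta_5\right)a^5+\dots\Big].$$

These are the six coefficients of [4]. Dropping all $\zeta$ values in (33) gives the rational part found there.

Priority for a closed form of $\gamma_{qg}$, and of $C$ at $\epsilon=0$, belongs to [10]. We have not compared our expressions with theirs term by term. What is added here is the proof, the validity for arbitrary $H$, and the complete $\epsilon$ dependence (30).

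*Results in $x$ space.* At $\epsilon=0$, eq. (30) reduces to $C=(\alpha_s/2\pi)[H(\gamma_c,0)R/\gamma_c-\chi f]$. For $\mu\ne Q$, with $L=\ln(Q^2/\mu^2)$, the evolution of $\Gamma_{gg}$ and $\Gamma_{qg}$ replaces $C$ by $Ce^{\gamma_cL}+\gamma_{qg}(e^{\gamma_cL}-1)/\gamma_c$.

The density of quarks with virtuality below $Q^2$ thus differs from the $\overline{\rm MS}$ density $q(x,\mu)$ by a gluon induced term $\mathcal Q\otimes g$. Its moments are $\tilde{\mathcal Q}=(\alpha_s/2\pi)\,\phi_q(\gamma_c)$, with

$$\phi_q(\gamma)=\frac{T_R\,(4-3\gamma)\,R(\gamma)\,e^{\gamma L}}{\gamma(1-\gamma)(2-\gamma)(3-\gamma)}-\chi(\gamma)f(S(\gamma)). \tag{34}$$

The pole at $\gamma=0$ cancels, and by Section 2 the function $\phi_q$ is holomorphic for $|\gamma|<\frac12$. Eq. (8) therefore gives the quark counterpart of (9). For $x<1$,

$$x\,\mathcal Q(x,Q^2,\mu)=\frac{\alpha_s\bar\alpha_s}{2\pi}\oint\frac{d\gamma}{2\pi i}\,(-\chi')\,\phi_q\,e^{Y\chi}. \tag{35}$$

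Replacing $\phi_q$ by $\phi=\gamma\chi f(S)$ gives the resummed splitting function $xP_{qg}$. It is positive for all $x<1$, because $\gamma_c$, $S$ and $f$ have non-negative Taylor coefficients.

For $x\to0$ we apply Laplace's method on $|\gamma|=\frac12$ to the second form of (8). The function $P_{gg}$ corresponds to $\phi'=1$. For $P_{qg}$ we have $\phi'(\frac12)=\omega f(S(\frac12))$, since $\chi'$ and $S'$ vanish at $\frac12$. Hence

$$\lim_{x\to0}\frac{P_{qg}}{P_{gg}}=\frac{\alpha_sT_R\ln2}{3\pi}\left(3e^{2S_c}+e^{2S_c/3}\right),\qquad S_c=\int_0^{1/2}d\gamma\,\ln\frac{\chi(\gamma)}{4\ln2}. \tag{36}$$

## 6. Conclusions

The function $\mathcal G(x,k^2,\mu)$ is given to all orders, in the $Q_0$ and $\overline{\rm MS}$ schemes, by the integral (9) and by the series (10) with the error bound (15). It oscillates as $k^2\to0$ at every fixed $x$. In the $Q_0$ scheme at small $x$, only one zero remains above $k^2=\mu^2x^{2\bar\alpha_s}$, and it tends to $e^{-2}\mu^2$. In the $\overline{\rm MS}$ scheme the sign change moves instead to $\ln(\mu^2/k^2)\propto\sqrt{\ln(1/x)}$.

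For sea quarks, minimal subtraction is solved by (29) and (30) to all orders in $\alpha_s$ and $\epsilon$. The anomalous dimension takes the simple form (33) because the collinear residue of the quark kernel is a rational multiple of the virtual term of the BFKL kernel.

These results are exact within the leading small $x$ resummation at fixed coupling. Subleading logarithms and the running of $\alpha_s$ modify the behaviour as $x\to0$ and have to be included before a comparison with data.
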